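\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Krasikov's bound on Jacobi polynomials]{A short proof of Krasikov's upper bound on Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denote by ${\bf P}_k^{(\alpha,\beta)}$ the orthonormal Jacobi polynomials, and by $\delta_{-1}<\delta_1$ Krasikov's approximations to their extreme zeros. Applying the minimum principle to a single harmonic function, we show that
\[
\max_{x\in[\delta_{-1},\delta_1]}\sqrt{(x-\delta_{-1})(\delta_1-x)}\,(1-x)^{\alpha}(1+x)^{\beta}
\left({\bf P}_k^{(\alpha,\beta)}(x)\right)^2<\frac{2}{\pi}
\]
for $k\ge1$ and $\alpha,\beta\ge-\frac12$. The constant is best possible. Krasikov proved this inequality for $\alpha,\beta\ge0$ with the constant $3/\sqrt5$, using computer algebra. We also give a short derivation of his corollary, in the improved form
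\[
\max_{x\in[-1,1]}(1-x)^{\alpha+\frac12}(1+x)^{\beta+\frac12}
\left({\bf P}_k^{(\alpha,\beta)}(x)\right)^2<2\alpha^{1/3}\left(1+\frac{\alpha}{k}\right)^{1/6},
\]
valid for $k\ge1$ and $\alpha\ge\beta\ge\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, ${\bf P}_k^{(\alpha,\beta)}$ is the polynomial of degree $k$ orthonormal on $[-1,1]$ for the weight $\mathcal W(x)=(1-x)^\alpha(1+x)^\beta$, and
\[
M_k^{\alpha,\beta}(x)=(1-x)^{\alpha+\frac12}(1+x)^{\beta+\frac12}\left({\bf P}_k^{(\alpha,\beta)}(x)\right)^2,
\qquad
\mathcal M_k^{\alpha,\beta}=\max_{x\in[-1,1]}M_k^{\alpha,\beta}(x).
\]

If the parameters are fixed and $k\to\infty$, the peaks of $M_k^{\alpha,\beta}$ on a compact subinterval of $(-1,1)$ approach the height $2/\pi$ \cite[Theorem 8.21.8]{szego}. For Legendre polynomials they stay below this height, by the form of Bernstein's inequality due to Antonov and Hol\v sevnikov \cite{anthol}. Sharp estimates of the same kind for $|\alpha|,|\beta|\le\frac12$ can be found in \cite{chow}.

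For large parameters the situation is different, since $\mathcal M_k^{\alpha,\beta}$ is unbounded. Erd\'elyi, Magnus and Nevai \cite{erdel} showed that it grows at most linearly in $\max(\alpha,\beta)$, and conjectured that the square root of this is enough. Krasikov \cite{kras} proved the conjecture for $k\ge6$ and $\alpha\ge\beta\ge(1+\sqrt2)/4$, in the stronger form
\begin{equation}\label{kras2}
\mathcal M_k^{\alpha,\beta}<3\alpha^{1/3}\left(1+\frac\alpha k\right)^{1/6}.
\end{equation}
He deduced it from an inequality in which $\sqrt{1-x^2}$ is replaced by a factor vanishing at the ends of the oscillatory region. Put $r=2k+\alpha+\beta+1$,
\[
\delta_{\pm1}=\frac{\beta^2-\alpha^2\pm\sqrt{(2k+1)(2k+2\alpha+1)(2k+2\beta+1)(2k+2\alpha+2\beta+1)}}{r^2},
\]
and $d(x)=(x-\delta_{-1})(\delta_1-x)$. The main theorem of \cite{kras} states that
\begin{equation}\label{kras1}
\max_{x\in[\delta_{-1},\delta_1]}\sqrt{d(x)}\,\mathcal W(x)\left({\bf P}_k^{(\alpha,\beta)}(x)\right)^2<\frac{3}{\sqrt5},
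\qquad k\ge1,\quad\alpha\ge\beta\ge0.
\end{equation}
Its proof combines a Christoffel function estimate with the unimodality of a Sonin function, and the latter rests on discriminants found by computer. The passage to (\ref{kras2}) uses, in addition, bounds from \cite{krasjac} on the position of the extrema of $M_k^{\alpha,\beta}$.

We know of no other proof of (\ref{kras1}) or (\ref{kras2}). The inequality of Haagerup and Schlichtkrull \cite{haag} holds for all $\alpha,\beta\ge0$, but the bound it gives on $\mathcal M_k^{\alpha,\beta}$ grows with $k$. Bai and Li \cite{baili} recently settled the Erd\'elyi--Magnus--Nevai conjecture for all $\alpha,\beta\ge-\frac12$, taking (\ref{kras2}) as their starting point.

Here we give short proofs of both inequalities, with smaller constants and under weaker assumptions.

\begin{theorem}\label{thdelta}
Let $k\ge1$ and $\alpha,\beta\ge-\frac12$. Then
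\begin{equation}\label{main1}
\max_{x\in[\delta_{-1},\delta_1]}\sqrt{d(x)}\,\mathcal W(x)\left({\bf P}_k^{(\alpha,\beta)}(x)\right)^2<\frac2\pi\,.
\end{equation}
\end{theorem}

\begin{theorem}\label{themn}
Let $k\ge1$ and $\alpha\ge\beta\ge\frac12$. Then
\[
\mathcal M_k^{\alpha,\beta}<2\alpha^{1/3}\left(1+\frac\alpha k\right)^{1/6}.
\]
\end{theorem}

For fixed parameters $\delta_{\pm1}\to\pm1$ as $k\to\infty$, so the asymptotics mentioned above show that the constant in (\ref{main1}) cannot be lowered. Conjecture~1 of \cite{kras} asserts that the left-hand side of (\ref{main1}) tends to $2/\pi$ as $k+\alpha\to\infty$. For $k\ge1$, Theorem~\ref{thdelta} gives the upper half of this assertion, with no error term.

The idea of the proof is to leave the real line. Let $m$ be $1-z^2$ times the logarithmic derivative of the weighted Jacobi function of the second kind. A lower bound for $\im m$ on $(-1,1)$ is an upper bound for the polynomial. The function $\im m$ is harmonic in the upper half-plane, and if the required lower bound failed, the minimum principle would produce a point at which the Riccati equation for $m$ cannot hold. This argument occupies Section~\ref{secosc}, and is all that is needed for Theorem~\ref{thdelta}. In Section~\ref{secmax} we show by concavity that $M_k^{\alpha,\beta}$ attains its maximum well inside $[\delta_{-1},\delta_1]$. Both theorems are deduced in Section~\ref{secproof}. No result of \cite{kras} or \cite{krasjac} is used.

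Bounding an oscillating solution by the modulus of a complex one is a classical device. Our model is the inequality
\begin{equation}\label{watson}
\sqrt{x^2-\nu^2}\,\left(J_\nu^2(x)+Y_\nu^2(x)\right)<\frac2\pi\,,\qquad x\ge\nu\ge\tfrac12,
\end{equation}
which Watson \cite[\S13.74]{watson} derives from Nicholson's integral. Integrals of Nicholson's type for Jacobi functions are due to Durand \cite{durand}. See also \cite{bremer} for phase functions of the Jacobi equation, and \cite{finster} for comparisons of complex Riccati solutions with their WKB approximations along the real line. We have not seen the minimum principle used for this purpose. The plan of obtaining Theorem~\ref{themn} from Theorem~\ref{thdelta} by locating the maximum is Krasikov's, and Section~\ref{secmax} uses the standard energy function of Sturm--Sonin theory.

\section{A Riccati equation in the upper half-plane}\label{secosc}

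In this section $k\ge1$ and $\alpha,\beta\ge-\frac12$. We write $p={\bf P}_k^{(\alpha,\beta)}$ and $\mathbb H=\{z:\im z>0\}$. The numbers $\delta_{\pm1}$ are real and distinct, and multiplying out gives
\begin{equation}\label{defd}
r^2d(x)=r^2(1-x^2)-2\alpha^2(1+x)-2\beta^2(1-x).
\end{equation}
Thus $d(\pm1)\le0$. Since $r>|\alpha|+|\beta|$, the midpoint $(\beta^2-\alpha^2)/r^2$ of $[\delta_{-1},\delta_1]$ lies in $(-1,1)$. Hence $[\delta_{-1},\delta_1]\subset[-1,1]$.

We use one classical fact \cite[\S\S4.2, 4.61]{szego}: the Jacobi equation
\[
(1-z^2)y''+\bigl(\beta-\alpha-(\alpha+\beta+2)z\bigr)y'+k(k+\alpha+\beta+1)y=0
\]
is satisfied in $\mathbb H$ by $p(z)$ and by the function of the second kind
\[
(z-1)^{-\alpha}(z+1)^{-\beta}\int_{-1}^1\frac{p(t)\mathcal W(t)}{z-t}\,dt .
\]
Multiply these two solutions by $(z-1)^{\alpha/2}(z+1)^{\beta/2}$, and call the results $f$ and $g$ respectively. All powers are principal. By (\ref{defd}), the equation for $f$ and $g$ is
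\begin{equation}\label{ode}
\bigl((1-z^2)y'\bigr)'+\frac14\left(\frac{r^2d(z)}{1-z^2}-1\right)y=0 .
\end{equation}
Its only finite singular points are $\pm1$, so $f$ and $g$ continue analytically from $\mathbb H$ across $(-1,1)$. The function
\[
m(z)=(1-z^2)\,\frac{g'(z)}{g(z)}
\]
satisfies the Riccati equation
\begin{equation}\label{riccati}
(1-z^2)\left(m'-\tfrac14\right)+m^2+\tfrac14\,r^2d=0 .
\end{equation}

\begin{lemma}\label{lemm}
The function $m$ is holomorphic at every point of $\mathbb H\cup(-1,1)$, and
\begin{itemize}
\item[(i)] $m(z)=\frac{r+1}{2}\,z+c+O(1/z)$ as $z\to\infty$, with $c$ real;
\item[(ii)] $\liminf\limits_{z\to x,\ z\in\mathbb H}\im m(z)\ge0$ for every real $x$;
\item[(iii)] $\pi\,\mathcal W(x)\,p^2(x)\im m(x)\le r$ for $-1<x<1$.
\end{itemize}
\end{lemma}

\begin{proof}
As a polynomial in $t$, the quotient $(p(z)-p(t))/(z-t)$ has degree less than $k$. So, by orthogonality,
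\[
G(z):=f(z)g(z)=\int_{-1}^1\frac{p^2(t)\mathcal W(t)}{z-t}\,dt,\qquad z\in\mathbb H .
\]
Thus $-\frac1\pi\im G$ is the Poisson integral of $p^2\mathcal W$, and
\begin{equation}\label{imG}
\im G<0\ \text{ in }\mathbb H,\qquad \im G=-\pi p^2\mathcal W\ \text{ on }(-1,1).
\end{equation}
Put
\[
n(z)=(1-z^2)\frac{f'(z)}{f(z)}=(1-z^2)\frac{p'(z)}{p(z)}+\frac{\beta-\alpha-(\alpha+\beta)z}{2}\,.
\]
This is a real rational function whose finite poles are the zeros of $p$, all in $(-1,1)$. At infinity $G$ and $n$ have real Laurent series, with leading terms $1/z$ and $-\frac{r-1}2z$. Since $m=(1-z^2)G'/G-n$, this proves (i).

By (\ref{ode}), the Wronskian $(1-z^2)(fg'-f'g)=G\,(m-n)$ is constant. Letting $z\to\infty$ we see that it equals $r$, whence
\begin{equation}\label{mG}
m=n+\frac rG\,.
\end{equation}
The function $g$ has no zeros in $\mathbb H\cup(-1,1)$. Where $p\ne0$ this follows from (\ref{imG}), and where $p=0$ it holds because the Wronskian is not zero. Hence $m$ is holomorphic on this set.

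If $-1<x<1$ and $p(x)\ne0$, then (\ref{imG}) and (\ref{mG}) give
\[
0<\im m(x)=\frac{r\,|\im G(x)|}{|G(x)|^2}\le\frac{r}{|\im G(x)|}=\frac{r}{\pi p^2(x)\mathcal W(x)}\,.
\]
By continuity, (ii) and (iii) follow for all $x\in(-1,1)$. Finally, $\im m>\im n$ in $\mathbb H$, and $n$ is continuous and real at each real $x$ with $|x|\ge1$. This gives (ii) at the remaining points.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lemkey}
$\im m(x)>\frac r2\sqrt{d(x)}$ for all $x$ in $\mathcal J=(\delta_{-1},\delta_1)$.
\end{lemma}

\begin{proof}
The function $s(z)=\sqrt{z-\delta_{-1}}\,\sqrt{z-\delta_1}$ is holomorphic in $\mathbb H$, continuous up to the real line, and continues analytically across $\mathcal J$. It equals $i\sqrt{d(x)}$ on $\mathcal J$ and is real on $\mathbb R\setminus\mathcal J$. At infinity, $s(z)=z-\frac12(\delta_{-1}+\delta_1)+O(1/z)$. Consider the harmonic function
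\[
v(z)=\im\left(m(z)-\frac r2\,s(z)-\frac z2\right).
\]
We have to show that $v>0$ on $\mathcal J$. By (i) and (ii), $\liminf v\ge0$ at infinity and at every point of $\mathbb R\setminus\mathcal J$.

Suppose that $v\le0$ somewhere on $\mathcal J$. Since $\liminf v\ge0$ at the ends of $\mathcal J$, the restriction of $v$ to $\mathcal J$ attains its minimum at some $x\in\mathcal J$, and $v(x)\le0$. By the minimum principle, $v\ge v(x)$ throughout $\mathbb H$. So the derivative of $v$ at $x$ in the upward direction is nonnegative. As $s'(x)$ is purely imaginary, this says that
\[
\re m'(x)\ge\tfrac12 .
\]
Taking real parts in (\ref{riccati}), we obtain
\[
(\im m(x))^2=(\re m(x))^2+(1-x^2)\left(\re m'(x)-\tfrac14\right)+\tfrac14\,r^2d(x)>\tfrac14\,r^2d(x).
\]
But $\im m(x)\ge0$ by (ii). Hence $v(x)=\im m(x)-\frac r2\sqrt{d(x)}>0$, a contradiction.
\end{proof}

\begin{remark}
On $(-1,1)$ we have $|f|^2=p^2\mathcal W$, so that $\im m=\pi r/|g|^2$. Thus Lemma~\ref{lemkey} says that $\sqrt d\,|g/\pi|^2<2/\pi$, which is the Jacobi analogue of (\ref{watson}).
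\end{remark}

\section{Location of the global maximum}\label{secmax}

This section is needed only for Theorem~\ref{themn}. We begin with a general observation.

\begin{lemma}\label{lemconc}
Let $V$ be a smooth concave function on a bounded open interval $\mathcal I$, and let $u\not\equiv0$ be a real solution of $u''+Vu=0$. Suppose that $u$ and $Vu^2$ tend to zero at both ends of $\mathcal I$. If $|u|$ attains its maximum at $\phi_0$, then
\[
V(\phi_0)>0,\qquad |V'(\phi_0)|\le\tfrac32\,V(\phi_0)^{3/2},\qquad \dist(\phi_0,\partial\mathcal I)>V(\phi_0)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\phi_0=0$ and $u(0)=1$, and, after a reflection, that $\gamma=V'(0)\ge0$. Then $u'(0)=0$ and $V(0)=-u''(0)\ge0$. Let $(t_-,t_+)$ be the largest interval about $0$ on which $u>0$. Both $u$ and $Vu^2$ tend to zero at its ends. On this interval $u\le1$, so concavity gives $-u''=Vu\le V(0)+\gamma\max(t,0)$. Integrating twice,
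\begin{equation}\label{taylor}
u(t)\ge1-\tfrac12V(0)t^2-\tfrac16\gamma\max(t,0)^3,\qquad t_-<t<t_+ .
\end{equation}
Letting $t\to t_-$ we find $V(0)t_-^2\ge2$, and in particular $V(0)>0$. The other two claims are invariant under rescaling of $t$, so we may take $V(0)=1$.

Now $t_-<-1$, and $u^2\ge1-t^2$ on $[-1,0]$ by (\ref{taylor}). On $(t_-,0)$ we have $(u'^2+Vu^2)'=V'u^2\ge\gamma u^2$. Integration gives
\[
1\ge\gamma\int_{-1}^0(1-t^2)\,dt=\tfrac23\gamma .
\]
Thus $\gamma\le\frac32$. The right-hand side of (\ref{taylor}) is therefore at least $\frac14$ for $0\le t\le1$, and so $t_+>1$.
\end{proof}

\begin{lemma}\label{lemloc}
Let $k\ge1$, $\alpha\ge\beta\ge\frac12$ and $T=1+\alpha/k$. If $M_k^{\alpha,\beta}$ attains its maximum at $x_0$, then $x_0\in(\delta_{-1},\delta_1)$ and
\[
\frac{1-x_0^2}{d(x_0)}<9\,\alpha^{2/3}\,T^{1/3}.
\]
\end{lemma}

\begin{proof}
Put $x=\cos2\phi$, $0<\phi<\frac\pi2$, and $u(\phi)=(1-x^2)^{1/4}\sqrt{\mathcal W(x)}\,{\bf P}_k^{(\alpha,\beta)}(x)$, so that $u^2=M_k^{\alpha,\beta}(x)$. In these variables the Jacobi equation is $u''+Vu=0$ \cite[(4.24.2)]{szego}, where
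\[
V=r^2-\frac{a^2}{\sin^2\phi}-\frac{b^2}{\cos^2\phi}\,,\qquad
a=\sqrt{\alpha^2-\tfrac14}\,,\quad b=\sqrt{\beta^2-\tfrac14}\,.
\]
The function $V$ is concave. As $\phi\to0$ we have $u^2=O(\phi^{2\alpha+1})$, and either $\alpha>\frac12$ or $a=0$. Hence $u\to0$ and $Vu^2\to0$, and the same holds at $\frac\pi2$. So Lemma~\ref{lemconc} applies. From now on all functions are evaluated at the point $\phi$ corresponding to $x_0$.

First, $\sin2\phi\ge\frac4\pi\min(\phi,\frac\pi2-\phi)>\frac4\pi V^{-1/2}$. Together with (\ref{defd}) this gives
\begin{equation}\label{dV}
\frac{r^2d(x_0)}{1-x_0^2}=V-\frac1{\sin^22\phi}>\left(1-\frac{\pi^2}{16}\right)V>\frac38\,V>0 .
\end{equation}
In particular $x_0\in(\delta_{-1},\delta_1)$.

It remains to bound $Y=r^2/V$. Write $V=r^2-(a+b)^2-\xi^2$ with $\xi=a\cot\phi-b\tan\phi$. Since $a,b\le\alpha$,
\[
|V'|=2|\xi|\left(\frac a{\sin^2\phi}+\frac b{\cos^2\phi}\right)\ge\frac2\alpha\,|\xi|\,(r^2-V).
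\]
Also $r^2-(a+b)^2\ge r^2-(\alpha+\beta)^2\ge(2k+1)r\ge r^2/T$. If $Y>T$, it follows that $\xi^2\ge V(Y-T)/T$ and $r^2-V\ge V(Y-T)$, so by Lemma~\ref{lemconc}
\[
\frac{2\,(Y-T)^{3/2}}{\alpha\sqrt T}\le\frac{|V'|}{V^{3/2}}<2 .
\]
Thus in every case $Y\le T+\alpha^{2/3}T^{1/3}$. As $T/\alpha=1/\alpha+1/k\le3$, we get $Y\le(1+3^{2/3})\,\alpha^{2/3}T^{1/3}$. The lemma now follows from (\ref{dV}), because $\frac83(1+3^{2/3})<9$.
\end{proof}

\section{Proof of Theorems \ref{thdelta} and \ref{themn}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{thdelta}]
Let $p={\bf P}_k^{(\alpha,\beta)}$. If $\delta_{-1}<x<\delta_1$ and $p(x)\ne0$, then Lemma~\ref{lemkey} and Lemma~\ref{lemm}(iii) give
\[
\sqrt{d(x)}\,\mathcal W(x)\,p^2(x)<\frac2r\,\mathcal W(x)\,p^2(x)\im m(x)\le\frac2\pi\,.
\]
By (\ref{defd}), $\delta_1=1$ only if $\alpha=0$, and $\delta_{-1}=-1$ only if $\beta=0$. So the left-hand side is continuous on $[\delta_{-1},\delta_1]$, and it vanishes at the endpoints and at the zeros of $p$. Its maximum is therefore less than $2/\pi$.
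\end{proof}

\begin{proof}[Proof of Theorem \ref{themn}]
Let $x_0$ be as in Lemma~\ref{lemloc}. Applying Theorem~\ref{thdelta} at $x_0$, we obtain
\[
\mathcal M_k^{\alpha,\beta}=M_k^{\alpha,\beta}(x_0)<\frac2\pi\sqrt{\frac{1-x_0^2}{d(x_0)}}
<\frac6\pi\,\alpha^{1/3}\left(1+\frac\alpha k\right)^{1/6},
\]
and $6/\pi<2$.
\end{proof}

\end{document}
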